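\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[subsection]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\spf}{\operatorname{sf}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The spectral flow of Toeplitz operators]
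{An elementary computation of the spectral flow of a family of Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J30, 47A53, 47B35, 58J20}
\keywords{spectral flow, Toeplitz operator, Callias-type operator, index}

\begin{abstract}
We give a short proof of Braverman's theorem, which identifies the graded spectral flow of a loop of Toeplitz operators on a complete manifold $M$ with the index of a Callias-type operator on $S^1\times M$. We replace the loop by a step function and take two limits in the operator norm. What remains is a direct sum of operators whose indices are the terms in the definition of the spectral flow. The proof uses neither $KK$-theory nor any earlier theorem relating index and spectral flow.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

The bulk-edge correspondence for two-dimensional topological insulators equates the spectral flow of a loop of Toeplitz operators with the index of a Dirac-type operator. Braverman \cite{Br} extended this equality to Toeplitz operators on complete Riemannian manifolds, and deduced a cohomological formula for the spectral flow on strongly pseudoconvex domains. The purpose of this note is to prove his main theorem directly from Rellich's lemma, the stability of the index, and the definition of the spectral flow.

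\subsection{The spectral flow and a Callias-type operator}\label{SS:Iresult}
Let $D$ be a graded Dirac operator on a complete manifold $M$ whose spectrum has zero as an isolated point. Compressing a loop $f_t$ of Hermitian matrix-valued functions to $\ker D=\HH^+\oplus\HH^-$ gives two loops $T^\pm_{f_t}$ of Toeplitz operators. Under the hypotheses recalled in Section~\ref{S:main}, the theorem says that
\begin{equation}\label{E:Imain}
  \spf(T^+_{f_t})-\spf(T^-_{f_t})\ =\ \ind(\D+icf),
\end{equation}
where $\D$ is the Dirac operator on $S^1\times M$ and $c>0$ is large.

\subsection{Earlier proofs}\label{SS:Iearlier}
The proof in \cite[\S5]{Br} adapts an argument of Bunke \cite{Bunke00} for a single Toeplitz operator (see also Guentner and Higson \cite{GH}). One writes $\D+icf$ as a block matrix using the projection $P$ onto $\ker D$. The off-diagonal blocks are removed by a compactness lemma for $[P,f]$, and one diagonal block is removed by a homotopy. The index of the other is obtained from the theorem of Atiyah--Patodi--Singer \cite{APS} and Robbin--Salamon \cite{RS}. Two of these steps need additional care. On $S^1\times M$ the operator $[P,f]$ commutes with functions of $t$, so in general it is only relatively compact. Also, \cite{RS} treats operators with compact resolvent, while $T_{f_t}$ is bounded and $\ker D$ is typically infinite dimensional.

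A second proof, for potentials that grow at infinity, is given by van den Dungen in the appendix to \cite{Br}. It combines the same block decomposition with computations of Kasparov products. The $KK$-theoretic approach is developed in much greater generality in \cite{vdD}, and a $\ZZ_2$-valued analogue of \eqref{E:Imain} appears in \cite{BrSaeedi}.

\subsection{The method of this note}\label{SS:Imethod}
We first replace $f$ by a function $g$ that is piecewise constant in $t$, and then consider $h\D+\mu D+ig$. After a change of variables, this operator converges in norm as $\mu\to\infty$ to a triangular matrix. Its only nontrivial diagonal entry is an ordinary differential operator with piecewise constant coefficients, which can be solved by exponentials. As $h\to0$, a second norm limit turns the solution into the sum defining the spectral flow. The off-diagonal blocks only need to be bounded, and the Fredholm properties needed in \eqref{E:Imain} are proved along the way.

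The individual devices are known. Increasing $\mu$ is, up to normalization, the homotopy of \cite[\S5]{Br}, which follows \cite{Bunke00}; we apply it to the whole operator and pass to the limit, as in the usual Schur complement argument. The reduction of a differential operator to a difference operator with the same index is used, on the real line, by Latushkin and Tomilov \cite{LT}. The expression of the spectral flow through indices of pairs of projections \cite{ASS} is due to Phillips \cite{Ph97}. We prove the few lines that we need from each.

\section{The main result}\label{S:main}

This section fixes the notation and states the theorem. The setting is that of \cite[\S2]{Br}.

\subsection{The Dirac operator}\label{SS:Dirac}
Fix a complete Riemannian manifold $M$, a graded Dirac bundle $E=E^+\oplus E^-$ over it, and an integer $k\ge1$. The Dirac operator $D$ of $E\otimes\CC^k$ is essentially self-adjoint on compactly supported smooth sections \cite[Theorem~II.5.7]{LM}, and we use the same letter for its closure in $L^2(M):=L^2(M,E\otimes\CC^k)$. It anticommutes with the grading operator $\Gamma$, which equals $\pm1$ on $E^\pm$. Let $P$ be the orthogonal projection onto $\HH:=\ker D=\HH^+\oplus\HH^-$, and put $Q:=1-P$.

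\begin{assumption}\label{A:gap}
The spectrum of $D$ has zero as an isolated point. Thus, for some $\delta>0$, we have $\|Du\|\ge\delta\|Qu\|$ for all $u\in\Dom D$.
\end{assumption}

\subsection{A family of Toeplitz operators}\label{SS:Toeplitz}
Let $C^\infty_g(M;k)$ be the space of bounded smooth functions $\phi$ on $M$, with values in Hermitian $k\times k$-matrices, such that $d\phi$ vanishes at infinity. We identify $\phi$ with the operator of multiplication by $\phi$. Then $[D,\phi]$ is Clifford multiplication by $d\phi$, a bundle map vanishing at infinity. We call $\phi$ {\em invertible at infinity} if $\phi^2$ is bounded below by a positive constant outside a compact set. The {\em Toeplitz operator} of $\phi$ is the bounded self-adjoint operator
\[
  T_\phi\ :=\ P\phi|_{\HH}\ =\ T_\phi^+\oplus T_\phi^-.
\]

Let $S^1=\mathbb{R}/2\pi\ZZ$ and $\M:=S^1\times M$. We consider a smooth function $f(t,x)=f_t(x)$ on $\M$ with the following properties.

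\begin{assumption}\label{A:family}
Each $f_t$ belongs to $C^\infty_g(M;k)$ and is invertible at infinity, and $\p_tf$ is bounded on $\M$.
\end{assumption}

In particular, $t\mapsto f_t$ is continuous in the supremum norm $\|\cdot\|_\infty$.

\subsection{The spectral flow}\label{SS:sf}
We use the definition of Phillips \cite{Ph96}, in which an eigenvalue crossing zero upwards counts as $+1$. Let $A(t)$, $t\in S^1$, be a norm continuous loop of bounded self-adjoint Fredholm operators on a Hilbert space $H$. Put $t_j:=2\pi j/n$, $j\in\ZZ/n\ZZ$. By continuity and compactness, for every large $n$ there are numbers $a_j>0$ such that
\begin{itemize}
\item for $t\in[t_j,t_{j+1}]$, the points $\pm a_j$ lie outside the spectrum of $A(t)$ and the spectral projection $\one_{[-a_j,a_j]}(A(t))$ has finite rank;
\item the projections $q_j(t):=\one_{(a_j,\infty)}(A(t))$ satisfy $\|q_j(t_{j+1})-q_j(t_j)\|<1$.
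\end{itemize}
We call such $n$ {\em admissible}. The spectral flow is
\begin{equation}\label{E:sf}
  \spf(A)\ :=\ \sum_j\big(N_j(t_{j+1})-N_j(t_j)\big),
  \qquad N_j(t):=\rank\one_{[0,a_j]}(A(t)).
\end{equation}
It does not depend on the choices, is additive under direct sums, and for loops satisfies $\spf(-A)=-\spf(A)$.

\subsection{A Callias-type operator on $S^1\times M$}\label{SS:Callias}
The Dirac operator of $\M$, acting in $L^2(\M):=L^2(S^1,L^2(M))$, is
\[
  \D\ :=\ i\Gamma\p_t+D.
\]
Its two summands anticommute, so $\|\D u\|^2=\|\p_tu\|^2+\|Du\|^2$. Hence its domain is
\[
  W\ :=\ H^1\big(S^1,L^2(M)\big)\cap L^2(S^1,\Dom D).
\]
We give $W$ the graph norm. Compactly supported smooth sections are dense in $W$, since $\M$ is complete. The operator
\[
  \B_{cf}\ :=\ \D+icf:\ W\to L^2(\M),\qquad c>0,
\]
is of {\em Callias type}, cf. \cite{Anghel,Bunke95}, if there are $d>0$ and a compact set $\K\subset\M$ such that the Hermitian bundle maps $c^2f^2\pm ic[\D,f]$ satisfy
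\begin{equation}\label{E:Callias}
  c^2f^2\pm ic\,[\D,f]\ \ge\ d\qquad\text{outside }\K.
\end{equation}
As in \cite{Br}, the constant $c$ is chosen so that this condition holds.

\begin{theorem}[Braverman]\label{T:main}
Let Assumptions~\ref{A:gap} and~\ref{A:family} hold, and let $c>0$ be any constant satisfying \eqref{E:Callias}. Then the operators $T_{f_t}$ and $\B_{cf}$ are Fredholm, and
\begin{equation}\label{E:main}
  \spf(T^+_{f_t})-\spf(T^-_{f_t})\ =\ \ind\B_{cf}.
\end{equation}
\end{theorem}

\begin{remark}\label{R:largec}
Since $S^1$ is compact, $f^2$ has a positive lower bound outside a compact subset of $\M$. So \eqref{E:Callias} holds for all large $c$ whenever $[\D,f]$ is bounded. This is the case if $df_t$ vanishes at infinity uniformly in $t$, which is how the hypothesis is used in \cite{Br}. Our proof does not need this uniformity; see also Remark~\ref{R:continuous}.
\end{remark}

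\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

We describe the deformations that preserve the index (Lemma~\ref{L:deform}) and then take the two limits (Lemmas~\ref{L:mu} and~\ref{L:h}).

\subsection{Two standard facts}\label{SS:facts}
A bounded operator $S$ between Hilbert spaces will be called {\em semi-Fredholm} if it has finite dimensional kernel and closed range. Equivalently, every weakly null sequence $u_m$ with $Su_m\to0$ converges to $0$ in norm. Such operators form an open set, on which the index, with values in $\ZZ\cup\{-\infty\}$, is locally constant \cite[Theorem~IV.5.17]{Kato}.

By local elliptic estimates and Rellich's lemma, a bounded measurable bundle map vanishing at infinity is compact as an operator $\Dom D\to L^2(M)$. On $\M$, the same holds for $W\to L^2(\M)$.

Our first application is a direct proof of \cite[Lemma~2.6]{Bunke00} in the present setting.

\begin{lemma}\label{L:Toeplitz}
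If $\phi\in C^\infty_g(M;k)$ is invertible at infinity, then $T_\phi$ is Fredholm.
\end{lemma}

\begin{proof}
Let $u_m\in\HH$ be weakly null, with $P\phi u_m\to0$. By Rellich's lemma,
\[
  \delta\|Q\phi u_m\|\ \le\ \|D\phi u_m\|\ =\ \|[D,\phi]u_m\|\ \to\ 0.
\]
Hence $\phi u_m\to0$, so $u_m\to0$ in $L^2$ outside a compact set. On that compact set $u_m\to0$ by Rellich's lemma again. Thus $T_\phi$ is semi-Fredholm and, being self-adjoint, Fredholm.
\end{proof}

\subsection{Passing to a step function}\label{SS:step}
Set $A(t):=\Gamma T_{f_t}=T^+_{f_t}\oplus(-T^-_{f_t})$. The left hand side of \eqref{E:main} is $\spf(A)$. Put $\epsilon:=\sqrt d/c$, and fix an admissible $n$ so large that the step function
\[
  g(t,x)\ :=\ f_{t_j}(x),\qquad t_j\le t<t_{j+1},
\]
satisfies $\|g-f\|_\infty<\epsilon$.

\begin{lemma}\label{L:deform}
For $0<h\le1/c$, the following operators $W\to L^2(\M)$ are semi-Fredholm:
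\begin{enumerate}
\item[(a)] $h\D+i\psi$, where $\psi$ is any measurable matrix-valued function with $\|\psi-f\|_\infty<\epsilon$;
\item[(b)] $h\D+\mu D+ig$, where $\mu\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A convex combination of the two inequalities \eqref{E:Callias} gives $f^2+ih[\D,f]\ge\epsilon^2$ outside $\K$. Therefore, for some constant $C$,
\begin{align*}
  \|(h\D+if)u\|^2\ &=\ h^2\|\D u\|^2+\big\langle(f^2+ih[\D,f])u,u\big\rangle\\
  &\ge\ h^2\|\D u\|^2+\epsilon^2\|u\|^2-C\|u\|^2_{L^2(\K)}
\end{align*}
for compactly supported smooth $u$. The inequality extends to $W$ by density. If $u_m$ is weakly null in $W$ and $(h\D+i\psi)u_m\to0$, then this inequality and Rellich's lemma give
\[
  h^2\|\D u_m\|^2+\epsilon^2\|u_m\|^2\ \le\ \|\psi-f\|_\infty^2\,\|u_m\|^2+o(1).
\]
Hence $u_m\to0$ in $W$.

(b) Since $D$ anticommutes with $i\Gamma\p_t$,
\[
  \|(h\D+\mu D+ig)u\|^2\ =\ \|(h\D+ig)u\|^2+(2h\mu+\mu^2)\|Du\|^2+\mu\big\langle i[D,g]u,u\big\rangle.
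\]
The bundle map $[D,g]$ vanishes at infinity on $\M$, because $g$ involves only finitely many $f_{t_j}$. So the last term tends to $0$ along any weakly null sequence $u_m$ in $W$. If also $(h\D+\mu D+ig)u_m\to0$, then $(h\D+ig)u_m\to0$, and $u_m\to0$ in $W$ by (a).
\end{proof}

\subsection{The limit $\mu\to\infty$}\label{SS:mu}
Write $A_j:=A(t_j)$. For $h>0$ define $L_h:H^1(S^1,\HH)\to L^2(S^1,\HH)$ by
\[
  L_h\ :=\ h\p_t+A_j\qquad\text{on }[t_j,t_{j+1}).
\]

\begin{lemma}\label{L:mu}
If $L_h$ is Fredholm, then for all large $\mu$ the operator $h\D+\mu D+ig$ is Fredholm and has the same index as $L_h$.
\end{lemma}

\begin{proof}
The operator $\D_\mu:=h\D+\mu D$ commutes with $P$ and $Q$. On the Fourier mode $e^{i\nu t}$ it acts as the self-adjoint operator $-h\nu\Gamma+(h+\mu)D$, with square $h^2\nu^2+(h+\mu)^2D^2$. By Assumption~\ref{A:gap}, it maps $QW$ bijectively onto $QL^2(\M)$, and the inverse satisfies $\|\D_\mu^{-1}v\|\le\|v\|/(\mu\delta)$ in $L^2(\M)$. Since $PW=H^1(S^1,\HH)$, the map
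\[
  R_\mu:\ H^1(S^1,\HH)\oplus QL^2(\M)\to W,\qquad R_\mu(u,v):=u+\D_\mu^{-1}v,
\]
is an isomorphism. We have
\[
  (\D_\mu+ig)R_\mu(u,v)\ =\ (ih\Gamma\p_t+ig)u+v+ig\D_\mu^{-1}v,
\]
and only the last term depends on $\mu$. Splitting the target as $L^2(S^1,\HH)\oplus QL^2(\M)$, we get
\[
  (\D_\mu+ig)R_\mu\ \longrightarrow\
  \begin{pmatrix} i\Gamma L_h&0\\ iQg&1\end{pmatrix}
  \qquad\text{in norm as }\mu\to\infty.
\]
This triangular operator is Fredholm of index $\ind L_h$, and the stability of the index finishes the proof.
\end{proof}

\subsection{The limit $h\to0$}\label{SS:h}
It remains to solve an ordinary differential equation.

\begin{lemma}\label{L:h}
For all small $h>0$, the operator $L_h$ is Fredholm and $\ind L_h=\spf(A)$.
\end{lemma}

\begin{proof}
Put $U_j:=e^{-2\pi A_j/(nh)}$. By variation of constants, $u\mapsto(u(t_j))_j$ is a bijection from the solutions of $L_hu=v$ to the solutions $x\in\HH^n$ of
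\[
  x_{j+1}-U_jx_j\ =\ \frac1h\int_{t_j}^{t_{j+1}}e^{-(t_{j+1}-s)A_j/h}\,v(s)\,ds,
  \qquad j\in\ZZ/n\ZZ.
\]
The right hand side takes every value in $\HH^n$ as $v$ varies. So the kernel and cokernel of $L_h$ are isomorphic to those of the operator $x\mapsto(x_{j+1}-U_jx_j)_j$ on $\HH^n$. The invertible substitution $x_j=\pi_jy_j$, with $\pi_j:=(1+U_j)^{-1}$, turns this operator into
\[
  J_h:\ y\ \mapsto\ \big(\pi_{j+1}y_{j+1}-(1-\pi_j)y_j\big)_j.
\]
Since $A_j$ is Fredholm, its nonzero spectrum stays away from $0$. Hence, as $h\to0$,
\[
  \pi_j\ \longrightarrow\ p_j-\tfrac12\one_{\{0\}}(A_j)\quad\text{in norm},
  \qquad\text{where }\ p_j:=\one_{[0,\infty)}(A_j).
\]
Thus $J_h$ converges in norm to a finite rank perturbation of $y\mapsto(p_{j+1}y_{j+1}-(1-p_j)y_j)_j$. Splitting each copy of $\HH$ in the domain as $\IM p_j\oplus\ker p_j$, we see that this last operator is the direct sum of the maps
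\[
  \Delta_j:\ \IM p_{j+1}\oplus\ker p_j\to\HH,\qquad(\xi,\eta)\mapsto\xi-\eta.
\]

To find $\ind\Delta_j$, let $q:=q_j(t_j)$ and $q':=q_j(t_{j+1})$ be as in Section~\ref{SS:sf}, so that $\|q'-q\|<1$. The map $(\xi,\eta)\mapsto\xi-\eta$ from $\IM q'\oplus\ker q$ to $\HH$ is an isomorphism. Indeed, it is onto because $q'+(1-q)$ is invertible, and it is injective because $q'-q$ is the identity on $\IM q'\cap\ker q$. Replacing $\IM q'$ by $\IM p_{j+1}$ adds $N_j(t_{j+1})$ dimensions to the domain, and replacing $\ker q$ by $\ker p_j$ removes $N_j(t_j)$ dimensions. So $\Delta_j$ is Fredholm and
\[
  \ind\Delta_j\ =\ N_j(t_{j+1})-N_j(t_j).
\]
By \eqref{E:sf} these numbers add up to $\spf(A)$. Hence, for small $h$, both $J_h$ and $L_h$ are Fredholm of index $\spf(A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:proof}
The operators $T_{f_t}$ are Fredholm by Lemma~\ref{L:Toeplitz}. Choose $h\le1/c$ as in Lemma~\ref{L:h}, and then $\mu$ as in Lemma~\ref{L:mu}. By Lemma~\ref{L:deform}, the three line segments
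\[
  \tfrac1c\B_{cf}=\tfrac1c\D+if\quad\longrightarrow\quad\tfrac1c\D+ig
  \quad\longrightarrow\quad h\D+ig\quad\longrightarrow\quad h\D+\mu D+ig
\]
consist of semi-Fredholm operators. The final operator has index $\spf(A)$. Hence $\B_{cf}$ is Fredholm and $\ind\B_{cf}=\spf(A)=\spf(T^+_{f_t})-\spf(T^-_{f_t})$.\hfill$\square$

\begin{remark}\label{R:continuous}
For all sufficiently large $c$, formula \eqref{E:main} holds even without \eqref{E:Callias} and without differentiability in $t$. It is enough that the functions $f_t\in C^\infty_g(M;k)$ be invertible at infinity and depend continuously on $t$ in the supremum norm. Indeed, choose $\epsilon>0$ with $f^2\ge9\epsilon^2$ outside a compact subset of $\M$. A fine partition of unity on $S^1$ gives a finite sum $\tilde f=\sum_l\rho_l(t)f_{s_l}$ with $\|\tilde f-f\|_\infty<\epsilon$. Then $[\D,\tilde f]$ is bounded and $\tilde f^2\ge4\epsilon^2$ outside a compact set, so $\tilde f$ satisfies \eqref{E:Callias} with $d=c^2\epsilon^2$ for all large $c$. Thus the theorem applies to $\tilde f$. Along the segment from $\tilde f$ to $f$, the index is constant by Lemma~\ref{L:deform}(a) applied to $\tilde f$. The spectral flows are constant by Lemma~\ref{L:Toeplitz} and their homotopy invariance \cite{Ph96}.
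\end{remark}

\end{document}
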